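\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vh}{\bm{h}}
\newcommand{\core}{\mathsf{core}}

\title{A Midpoint Argument for the Smoothed Complexity\\ of Combinatorial Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giannakopoulos, Grosz and Melissourgos proved that local search on a
$(\lambda,\beta,\mu)$-separable instance, with $\nu$ cost coordinates in
$\{0,\dots,M\}$ and independent costs of density at most $\phi$, takes at most
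$3\mu^\beta\lambda\nu^2M\log(M+1)\phi$ steps in expectation, for every starting
point and pivoting rule. We give a simpler proof, which also removes the
logarithm.

When a single cost varies, its range splits into a few intervals, on each of
which the set of improving moves is fixed. Moving the cost to the midpoint of
its interval shows that the number of steps changing the corresponding
coordinate is at most inversely proportional to the interval's length. The
probability of the interval is at most proportional to its length, and the two
factors cancel. No tail estimate, exponential cut-off or harmonic sum is needed.
A variant of the argument improves the bound further, to
$2\mu^\beta\lambda\nu M\phi$.
\end{abstract}

\section{Introduction}

Local search can take exponentially many steps on natural problems such as
weighted Max-Cut~\cite{SY91}, although it is usually fast in practice. Smoothed
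analysis~\cite{ST04} addresses this discrepancy by adding random noise to the
numbers in the input. Giannakopoulos, Grosz and Melissourgos~\cite{GGM25}
brought many smoothed bounds for local search under one theorem. It applies to
any problem with a linear objective whose moves satisfy a combinatorial
condition called \emph{separability}, and they use it for congestion games, the
Travelling Salesman problem, Max-Cut and several other problems.

Their proof follows the standard \emph{minimum-improvement} method, which was
used earlier for 2-Opt~\cite{ERV14} and for Max-Cut on graphs of logarithmic
degree~\cite{ET11}; see~\cite{Rou17} for an exposition. One shows that the
smallest improvement $\Delta$ of any move is unlikely to be tiny, and bounds the
running time by a multiple of $1/\Delta$. Since $\E[1/\Delta]$ can be infinite,
one must also bring in an exponential worst-case bound, truncate there, and sum
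a harmonic series. Follow-up work on congestion games isolates such a truncated
expectation as its key lemma~\cite{Gia24}. We know of no earlier proof of the
theorem of~\cite{GGM25} by a different method.

\subsection{Our Results and Outline}

After fixing the model in Section~\ref{sec:model}, we prove the theorem
of~\cite{GGM25} in Section~\ref{sec:main}, with the same constant and without
the factor $\log(M+1)$. The proof is self-contained. It rests on the observation
that the available improving paths depend only on the \emph{signs} of the
improvements. We may therefore measure a path with any cost vector that gives
the same signs, and we choose one for which the relevant improvements are large.
Section~\ref{sec:further}, which is not needed for this proof, varies the
argument to save another factor of $\nu$.

Both ingredients of the proof have precedents. Replacing weights by better ones
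that induce the same improving moves is the idea behind Poljak's worst-case
bound for Max-Cut on cubic graphs~\cite{Pol95}. Kaznatcheev, Cohen and Jeavons
develop it under the name \emph{sign-equivalence}~\cite[Sections~4--5]{KCJ20}.
Fixing all random weights but one, and studying thresholds for the remaining
one, goes back to the isolation lemma~\cite{MVV87} and is central to the work of
Beier and V\"ocking~\cite{BV06}. What we contribute is their combination, in
which the replacement is chosen so that the resulting bound cancels against the
probability of needing it.

\section{The Smoothed Local Optimization Model}
\label{sec:model}

We work in the model of~\cite{GGM25}. Write $[\nu]=\{1,\dots,\nu\}$. For a
vector $\vx$, let $\vx_I$ be its restriction to the coordinates in $I$, and let
$\vx_{-i}$ be $\vx$ without coordinate $i$. Logarithms have base $2$, and $|J|$
is the length of an interval $J$.

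\paragraph{Combinatorial local optimization (CLO)}
Let $M,\nu\ge1$ and $\bar\nu\ge0$ be integers. An instance has a set of
\emph{configurations}
$\bm S\subseteq\{0,\dots,M\}^\nu\times\{0,1\}^{\bar\nu}$, a set of
\emph{moves} $E\subseteq\bm S\times\bm S$ leading from configurations to their
neighbours, and a \emph{cost vector} $\vc\in[-1,1]^\nu$. The first $\nu$
coordinates of a configuration $\vs$ form its \emph{cost part} $\vs^\bullet$,
and the cost of $\vs$ is $\vc\cdot\vs^\bullet$.

The \emph{difference} of a move $(\vs,\vs')$ is the integer vector
$\vx=\vs^\bullet-\vs'^\bullet$, and its \emph{gain} is $\vc\cdot\vx$. Moves with
positive gain are \emph{improving}. They form the acyclic \emph{transition
graph} $G_{\vc}$. Every run of standard local search is a path in $G_{\vc}$,
whatever its starting point and pivoting rule. We denote by $L=L(\vc)$ the
largest number of steps on such a path.

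Gains telescope along a path, and the cost parts of its two ends differ by at
most $M$ in each coordinate. Hence, for every $\vc\in[-1,1]^\nu$,
\begin{equation}\label{eq:budget}
\text{the gains along a path in $G_{\vc}$ sum to at most $\nu M$.}
\end{equation}

\paragraph{Smoothness}
In a \emph{smoothed} instance, $\bm S$ and $E$ are fixed and $c_1,\dots,c_\nu$
are independent, each with a density on $[-1,1]$ that is bounded by $\phi$. This
forces $\phi\ge1/2$. The quantity to be bounded is $\E[L]$. The graph $G_{\vc}$
is determined by the signs of finitely many linear forms in $\vc$, so every
function of it is measurable.

\section{Smoothed Analysis via Midpoints}
\label{sec:main}

For a set of moves $T\subseteq E$, let $\core(T)$ consist of the cost
coordinates changed by at least one move in $T$. For $I\subseteq[\nu]$, let
$\delta_I(T)$ be the number of distinct vectors $\vx_I$, as $\vx$ ranges over
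the differences of the moves in $T$.

\begin{definition}[Separability~\cite{GGM25}]
An instance is \emph{$(\lambda,\beta,\mu)$-separable} if there are a cover
$\mathcal E$ of $E$ by at most $\lambda$ sets and a cover $\mathcal I$ of
$[\nu]$ such that, for each $T\in\mathcal E$,
\begin{enumerate}
\item[(a)] $\core(T)$ lies in the union of at most $\beta$ members of
$\mathcal I$, and
\item[(b)] $\delta_I(T)\le\mu$ for all $I\in\mathcal I$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Every $(\lambda,\beta,\mu)$-separable smoothed CLO instance satisfies
\[
\E[L]\;\le\;3\cdot\mu^\beta\lambda\cdot\nu^2M\cdot\phi .
\]
\end{theorem}

As $\log(M+1)\ge1$, this implies the bound
$3\mu^\beta\lambda\nu^2M\log(M+1)\phi$ of~\cite[Theorem~3.2]{GGM25}.

Let $D$ be the set of nonzero differences of moves, and put $K=|D|$.
Separability enters only through the following count, which is also
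in~\cite{GGM25}.

\begin{lemma}\label{lem:count}
In a $(\lambda,\beta,\mu)$-separable instance, $K\le\mu^\beta\lambda$.
\end{lemma}

\begin{proof}
The difference of a move in $T\in\mathcal E$ vanishes outside $\core(T)$. By (a)
it is determined by at most $\beta$ restrictions, and by (b) each of them takes
at most $\mu$ values. So each of the at most $\lambda$ sets $T$ contributes at
most $\mu^\beta$ differences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i\in[\nu]$, let $L_i$ be the maximum, over the paths in $G_{\vc}$, of the
number of steps that change coordinate $i$. Every improving step changes some
cost coordinate, so $L\le L_1+\dots+L_\nu$.

Fix $i$ and condition on $\vc_{-i}$. For $\vx\in D$, the gain $\vc\cdot\vx$ is
now an affine function of $c_i$ with integer slope $x_i$. The zeros of the
nonconstant gains cut $(-1,1)$ into at most $K+1$ open intervals. On such an
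interval $J$ every gain has constant sign, so $G_{\vc}$ is fixed and $L_i$ has a
single value $\ell_J$.

Compute this value with $c_i$ at the midpoint of $J$. An improving step that
changes coordinate $i$ then gains at least $|J|/2$, because its gain is positive
throughout $J$ and has slope at least $1$ in absolute value. The other steps of
a path have positive gains too, so \eqref{eq:budget} gives
$\ell_J\,|J|/2\le\nu M$. Almost surely $c_i$ lies in one of the intervals, and
it lies in $J$ with probability at most $\phi|J|$. Therefore
\[
\E[L_i\mid\vc_{-i}]\;\le\;\sum_J \ell_J\cdot\phi|J|\;\le\;(K+1)\cdot 2\nu M\phi .
\]

Taking expectations and summing over $i$ yields $\E[L]\le2(K+1)\nu^2M\phi$,
which is at most $3K\nu^2M\phi$ when $K\ge2$. When $K\le1$, all improving steps
have the same nonzero integer difference, so $L\le KM\le2KM\phi$. In both cases
Lemma~\ref{lem:count} completes the proof.
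\end{proof}

\subsection{Comparison with the earlier proof}

The proof in~\cite{GGM25} can be trimmed: as its authors point out, it needs
only the elementary part of their anti-concentration lemma. In that trimmed
form it counts the differences, and then takes four more steps:
\begin{enumerate}
\item an anti-concentration bound for one gain, obtained by conditioning;
\item a union bound, giving $\mathrm{Prob}[\Delta\le\varepsilon]\le
K\phi\varepsilon$ for the least positive gain $\Delta$;
\item the worst-case bound $L\le(M+1)^\nu$;
\item the tail-sum formula for $\E[L]$, truncated at $(M+1)^\nu$, and an
estimate of the resulting harmonic sum.
\end{enumerate}
Our proof keeps the count and the conditioning. The midpoint observation and
linearity of expectation replace the rest.

The smallest example shows why the truncation is avoidable. Let $\nu=1$, let the
moves be $s\to s\pm1$ on $\{0,\dots,M\}$, and let $c_1$ be uniform on $[-1,1]$.
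Then $\Delta=|c_1|$ and $\E[1/\Delta]=\infty$, although $L=M$ whenever
$c_1\ne0$. A tiny value of $c_1$ produces the same paths as $c_1=1/2$ or
$c_1=-1/2$, and these two midpoints are the only values at which our proof
examines a path.

\section{Further Consequences}
\label{sec:further}

The proof above adds up the contributions of all $\nu$ coordinates. We can avoid
this by letting the smallest normalized gain select one coordinate. Define the
set of \emph{directions}
\[
H=\bigl\{\pm\,\vx/\|\vx\|_\infty \;:\; \vx\in D\bigr\},
\qquad\text{so that } |H|\le2K .
\]

\begin{theorem}\label{thm:sharp}
Every smoothed CLO instance satisfies $\E[L]\le|H|\cdot\nu M\phi$. In
particular, if it is $(\lambda,\beta,\mu)$-separable, then
\[
\E[L]\;\le\;2\cdot\mu^\beta\lambda\cdot\nu M\cdot\phi .
\]
\end{theorem}

\begin{proof}
If $H$ is empty then $L=0$, so assume it is not. For $\vh\in H$, let
\[
A_{\vh}=\bigl\{\vc\in[-1,1]^\nu \;:\; 0<\vc\cdot\vh\le|\vc\cdot\vg|
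\text{ for all }\vg\in H\bigr\}.
\]
Almost surely no $\vc\cdot\vg$ vanishes, and then $\vc$ lies in some $A_{\vh}$
because $H=-H$. It thus suffices to show
$\E[L\cdot\mathbf 1_{A_{\vh}}]\le\nu M\phi$ for each $\vh$. On $A_{\vh}$, an
improving step with difference $\vx$ gains at least
$\|\vx\|_\infty\,(\vc\cdot\vh)\ge\vc\cdot\vh$. By~\eqref{eq:budget},
\begin{equation}\label{eq:near}
L(\vc)\,(\vc\cdot\vh)\le\nu M\qquad\text{for all }\vc\in A_{\vh}.
\end{equation}

Choose $i$ with $|h_i|=1$ and condition on $\vc_{-i}$, which restricts $\vc$ to
a line. Take two points $\vc,\vc'\in A_{\vh}$ on this line, labelled so that
$\vc\cdot\vh\ge\vc'\cdot\vh$. For every $\vg\in H$,
\[
|\vc\cdot\vg-\vc'\cdot\vg|\;\le\;|c_i-c_i'|\;=\;\vc\cdot\vh-\vc'\cdot\vh
\;<\;\vc\cdot\vh\;\le\;|\vc\cdot\vg| .
\]
So $\vc\cdot\vg$ and $\vc'\cdot\vg$ have the same sign, and $G_{\vc}=G_{\vc'}$.
Hence $L$ takes a single value $\ell$ on the part of the line inside $A_{\vh}$.

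If that part is empty or $\ell=0$, it contributes nothing. Otherwise
\eqref{eq:near} gives $0<\vc\cdot\vh\le\nu M/\ell$ there, which confines $c_i$
to an interval of length $\nu M/\ell$. Thus
$\E[L\cdot\mathbf 1_{A_{\vh}}\mid\vc_{-i}]\le\ell\cdot\phi\nu M/\ell=\nu M\phi$.
The second claim follows from Lemma~\ref{lem:count}.
\end{proof}

\begin{remark}
The example at the end of Section~\ref{sec:main} has $|H|=2$, $\phi=1/2$ and
$\E[L]=M$, so it attains the first bound of Theorem~\ref{thm:sharp} exactly.
\end{remark}

Any bound obtained by substituting separability parameters into the theorem
of~\cite{GGM25} can now be divided by $\nu\log(M+1)$. As an illustration,
consider \textsc{Flip} for Max-Cut, where a step moves one vertex across the
cut. The bound in~\cite{GGM25} is $O(2^dnm^2\phi)$ for graphs with $n$ vertices,
$m$ edges and maximum degree $d$.

\begin{corollary}
On such a graph, with independent edge weights in $[-1,1]$ of density at most
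$\phi$, the longest improving sequence of \textsc{Flip} has expected length at
most $2^dnm\phi$.
\end{corollary}

\begin{proof}
Encode a cut by the indicator vector of its crossing edges, store the sides of
the vertices in the remaining coordinates, and let the costs be the negated
weights. Then $\nu=m$ and $M=1$. The difference of a move of vertex $v$ has
entries $\pm1$ on the edges at $v$ and $0$ elsewhere. Hence $|H|\le2^dn$, and
Theorem~\ref{thm:sharp} applies.
\end{proof}

\section{Conclusion and Open Problems}

The bound of~\cite{GGM25} follows from counting the intervals on which the
transition graph is constant, and its factor $\nu\log(M+1)$, which comes from
the truncated harmonic sum, is unnecessary. Our bounds remain linear in the
number of differences, so they do not give polynomial bounds for Max-Cut on
graphs of large degree. Known results there analyse sequences of
moves~\cite{ER17,ABPW17}. We leave open whether sign-preserving changes of the
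costs can simplify those analyses too, and whether Theorem~\ref{thm:sharp} is
tight when $|H|$, $\nu$, $M$ and $\phi$ are all large.

\end{document}
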